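# Bubbling and multiplicity for critical points of the relative fractional perimeter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study sets of constant nonlocal mean curvature relative to a bounded open set $\Omega$. Near each homologically essential critical point of a potential associated with $\Omega$, we construct such sets with any prescribed number of nearly spherical components. If $\partial\Omega$ is of class $C^1$, every volume below a fixed fraction of $|\Omega|$ is attained by infinitely many solutions. Conversely, all small solutions that stay away from $\partial\Omega$ and have boundedly many components are of this form, and the connected solution at a non-degenerate critical point is unique. The converse rests on a stability estimate for the nonlocal Alexandrov theorem which requires no bound on the isodiametric ratio.

**Contents.** 1. Introduction. 2. Notation and preliminary results. 3. Proof of Theorems 1.1 and 1.2. 4. Proof of Theorems 1.3 and 1.4. 5. Appendix.

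## 1. Introduction

The position of a small, almost round surface of constant mean curvature is dictated by the ambient geometry. Ye [Y] constructed such spheres near non-degenerate critical points of the scalar curvature. Fall [F] obtained half-spheres in a domain, near non-degenerate critical points of the mean curvature of its boundary.

The fractional perimeter was introduced in [CRS], and its version relative to a container is a special case of the capillarity energies of [MV]. In the whole space, balls are the only bounded smooth sets of constant nonlocal mean curvature [CFSW, CFMN], while unbounded examples include lattices of perturbed balls [CFW]. Minimizers of small volume in the presence of a potential are close to balls [CN].

Let $N\ge2$ and $s\in(0,1/2)$, and let $\Omega\subset\mathbb R^N$ be a bounded open set. We call *critical set* a nonempty smooth open set $E\Subset\Omega$ whose relative curvature $H_s^\Omega$ is constant (see Section 2). Malchiodi, Novaga and Pagliardini [MNP] showed that, for smooth $\Omega$, there is a nearly spherical critical set of each small volume near every strict local extremum or non-degenerate critical point of
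$$V_\Omega(x):=\int_{\Omega^C}\frac{dy}{|x-y|^{N+2s}}.$$
They also found at least $\operatorname{cat}(\Omega)$ solutions of each small volume. We know of no later improvement of these results. Here we find many more solutions, and we prove a converse.

Fix $\beta\in(2s,1)$. Let $S$ be the unit sphere, $\omega_N=|B_1|$, and $\mathbb B(\varphi):=\{\rho\theta:\theta\in S,\ 0\le\rho<1+\varphi(\theta)\}$. A *$k$-bubble of volume $m$* is a set
$$E=\bigcup_{i=1}^k\big(x_i+r\,\mathbb B(\varphi_i)\big),\qquad |E|=m=k\omega_Nr^N,\tag{1.1}$$
with $\|\varphi_i\|_{C^{1,\beta}(S)}\le\frac12$ and $|x_i-x_j|\ge8r$ for $i\ne j$.

Given an isolated critical point $x_0$ of $V_\Omega$, let $B_\rho^-:=B_\rho(x_0)\cap\{V_\Omega<V_\Omega(x_0)\}$. We call $x_0$ *essential* if, for some $\rho>0$, $n\ge0$ and some coefficient field, the map in singular homology
$$\mathsf H_n(B_{\rho'}(x_0),B^-_{\rho'})\to\mathsf H_n(B_\rho(x_0),B^-_\rho)$$
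is nonzero for every $\rho'<\rho$. The same then holds for all smaller $\rho$. Non-degenerate critical points are essential by the Morse lemma, and so are degenerate ones such as monkey saddles.

**Theorem 1.1.** *Let $x_0\in\Omega$ and $\rho>0$.*

(i) *If $x_0$ is an essential critical point of $V_\Omega$, then for every $k\ge1$ there is $\bar m>0$ such that $B_\rho(x_0)$ contains a critical $k$-bubble of each volume $m\in(0,\bar m]$.*

(ii) *If $x_0$ is a strict local minimum of $V_\Omega$, there is $\eta>0$ such that $B_\rho(x_0)$ contains a critical $k$-bubble of volume $m$ for all $k\geq1$ and $m>0$ with $m\,k^{2s/N}\le\eta$.*

(iii) *If $\nabla V_\Omega(x_0)=0$, $2\rho\le\operatorname{dist}(x_0,\partial\Omega)$, and $B_\rho(x_0)$ contains a critical $k$-bubble of volume $m$ with $k\ge2$, then $m\,k^{2s/N}\le C\rho^{N+2s+2}$, with $C$ independent of $k,m,\rho$.*

Since $\Delta V_\Omega>0$, there are no local maxima, so the case $k=1$ contains [MNP, Theorem 1.1]. By (ii) and (iii), bubbles can concentrate at a strict minimum exactly in the regime $mk^{2s/N}\to0$. Some hypothesis on $x_0$ is needed: Proposition 5.2 gives an isolated critical point near which there is no critical set at all.

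Without localization, the lower bound $\operatorname{cat}(\Omega)$ can be replaced by infinity, and the volume may be a definite fraction of $|\Omega|$.

**Theorem 1.2.** *There is $c=c(N,s)>0$ with the following property. If $\partial\Omega$ is of class $C^1$, there is $\bar m>0$ such that a critical $k$-bubble of volume $m$ exists whenever $0<m\le c|\Omega|$ and $m/k\le\bar m$. In particular, there are infinitely many critical sets of every volume $m\in(0,c|\Omega|]$.*

The converse result assumes nothing on the shape, diameter, perimeter or Morse index of the solution.

**Theorem 1.3.** *Let $\Theta\subset\Omega$ be compact and $k\ge1$. There are $\bar m,C>0$ such that every critical set $E\subset\Theta$ with $k$ components and volume $m\le\bar m$ is a $k$-bubble (1.1), where the $x_i$ are the barycenters of the components and*
$$\|\varphi_i\|_{C^{1,\beta}(S)}\le Cr^{2s},\qquad |x_i-x_j|\ge C^{-1}r^{\frac N{N+2s+1}}\quad(i\neq j).$$
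*The set $E$ is determined by $m$ and the $x_i$. As $m\to0$, the $x_i$ accumulate only at critical points of $V_\Omega$.*

*Suppose moreover that the critical points of $V_\Omega$ in $\Theta$ are non-degenerate and interior to $\Theta$. Then for small $m$ there is exactly one connected critical set of volume $m$ near each of them, and there is no other in $\Theta$.*

One cannot replace $\Theta$ by $\Omega$, because of the thin shells in Proposition 5.1.

Theorem 1.3 follows from a rigidity result in $\mathbb R^N$. Let $\delta(E)$ be the Lipschitz constant on $\partial E$ of the nonlocal mean curvature $H_s(E)$. Ciraolo, Figalli, Maggi and Novaga [CFMN] proved that $E$ is close to a ball if $\delta(E)(\operatorname{diam}E)^{2N+2s+1}|E|^{-2}$ is small. For sets of small volume and unknown diameter this condition is not available; a related restriction appears in [DNV]. We weaken it as follows.

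**Theorem 1.4.** *For every $k\ge1$ there are $\varepsilon_k,C_k>0$, depending only on $N,s,k$, with the following property. Let $E$ be a bounded smooth open set with at most $k$ components, scaled so that $\max_{\partial E}H_s(E)=1$, and assume*
$$\delta(E)\operatorname{diam}E\le\varepsilon_k .$$
*Then each component has the form $x_i+r_i\mathbb B(\psi_i)$, where $x_i$ is its barycenter and $\omega_Nr_i^N$ its volume, and*
$$C_k^{-1}\le r_i\le C_k,\qquad\|\psi_i\|_{C^2(S)}\le C_k\delta(E),\qquad\delta(E)\,|x_i-x_j|^{N+2s+1}\ge C_k^{-1}\quad(i\ne j).$$

Two distant balls show that the last exponent is optimal. For the classical mean curvature, by contrast, even connected almost-solutions may approach chains of tangent balls, see [CM].

Two questions remain open. First, we do not know whether Theorem 1.2 holds for every $m\in(0,|\Omega|)$. Passing to complements gives infinitely many hypersurfaces also for $m\ge(1-c)|\Omega|$, and Proposition 5.1 gives infinitely many critical sets of every volume when $\Omega$ is a ball. Second, we do not know whether the constants in Theorems 1.3 and 1.4 can be chosen independent of $k$.

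The existence proofs use a Lyapunov–Schmidt reduction, as in [MNP], with estimates uniform in $k$. Maximizing a reduced energy over configurations of many peaks is an idea from the Lin–Ni–Takagi problem [LNW, AWZ]. For Theorem 1.4 we combine the moving plane identities of [CFMN] and the density estimates of Kwaśnicki and Thompson [KT] with reflections in all hyperplanes that miss a ball, a device of Chow and Gulliver [CG].

Section 2 collects the tools. Section 3 treats existence and Section 4 rigidity. The Appendix contains the two examples.

## 2. Notation and preliminary results

Let $K(z):=|z|^{-N-2s}$. The relative fractional perimeter and curvature are
$$P_s(E,\Omega):=\int_E\int_{\Omega\setminus E}K(x-y)\,dy\,dx,\qquad H_s^\Omega(E)(x):=\mathrm{p.v.}\int_\Omega(\chi_{E^C}-\chi_E)(y)K(x-y)\,dy .$$
We omit $\Omega$ when it equals $\mathbb R^N$, and we set $\kappa:=H_s(B_1)$. Along smooth deformations, the curvature is the first variation of the perimeter [FFMMM, Theorem 6.1].

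If $F$ is a union of components of a smooth set $E\Subset\Omega$ and $F'=E\setminus F$, then
$$H_s^\Omega(E)=H_s(F)-V_\Omega-2K*\chi_{F'}\quad\text{on }\partial F,\qquad\int_{\partial F}H_s(F)\,\nu=0.\tag{2.1}$$
The second identity expresses translation invariance. Hence every critical set satisfies
$$\int_F\nabla\big(V_\Omega+2K*\chi_{F'}\big)=0.\tag{2.2}$$

Fewer than $k^2$ sufficiently thin equatorial bands cannot cover $S$. So there is $\gamma_k\in(0,1/4)$ such that, for any points $p_1,\dots,p_n$ with $n\le k$, some $e_0\in S$ satisfies
$$|(p_i-p_j)\cdot e_0|\ge4\gamma_k|p_i-p_j|\qquad\text{for all }i,j.\tag{2.3}$$

We use two known results. In the first, $L_s\varphi(\theta):=\mathrm{p.v.}\int_S(\varphi(\theta)-\varphi(\sigma))K(\theta-\sigma)\,d\sigma$.

**Proposition 2.1** ([CFW, Theorem 2.1 and Section 5], see also [MNP, Section 2]). *The map $h(\varphi)(\theta):=H_s(\mathbb B(\varphi))((1+\varphi(\theta))\theta)$ is smooth from $\{\varphi\in C^{1,\beta}(S):\|\varphi\|_\infty<1\}$ to $C^{\beta-2s}(S)$, and $Dh(0)=2(L_s-\lambda_1)$. Here $0=\lambda_0<\lambda_1<\cdots$ are the eigenvalues of $L_s$ on the spherical harmonics of degree $0,1,\dots$. The operator $Dh(0)$ is an isomorphism between the subspaces orthogonal to the harmonics of degree one.*

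**Proposition 2.2** ([CFMN, Theorem 1.5]). *Let $E$ be a bounded smooth open set. If $\eta:=\delta(E)(\operatorname{diam}E)^{2N+2s+1}|E|^{-2}$ is below a constant depending on $N,s$, then $E=x+r\mathbb B(\psi)$ with $\|\psi\|_{C^2(S)}\le C\eta$, where $x$ is the barycenter of $E$ and $\omega_Nr^N=|E|$.*

In [CFMN] the conclusion is that a parametrization of $\partial E$ is $C^2$-close to the identity. Polar coordinates about the barycenter give the form above.

Let $E$ be bounded and smooth, and let $e\in S$. We denote by $\ell(e)$ the infimum of the numbers $t$ such that, for all $t'\ge t$, the reflection of $E\cap\{x\cdot e>t'\}$ in $\{x\cdot e=t'\}$ lies in $E$. Thus
$$x\in E,\quad0\le\tau<2(x\cdot e-\ell(e))\quad\Longrightarrow\quad x-\tau e\in E.\tag{2.4}$$

**Lemma 2.3.** *Choose coordinates in which $e=e_N$ and $\ell(e)=0$. Let $x^*=(x',-x_N)$ and $w(x):=\chi_E(x^*)-\chi_E(x)$, so that $w\ge0$ a.e. in $\{x_N>0\}$. There is $q\in\partial E$, with $q_N\ge0$ and $q^*\in\partial E$, such that for all $M,\tau>0$*
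$$\int_{B_M(q)\cap\{x_N>\tau\}}w\le C(N,s,M,\tau)\,\delta(E)\,(1+q_N).\tag{2.5}$$

*Proof.* By the proof of [CFMN, Proposition 3.1], one of two cases occurs. In the first there is $q$ with $q_N>0$, $q,q^*\in\partial E$, and
$$2\int_{\{x_N>0\}}w(x)\big[K(x-q)-K(x-q^*)\big]dx=H_s(E)(q)-H_s(E)(q^*)\le2\delta(E)q_N .$$
Since $|x-q^*|^2=|x-q|^2+4x_Nq_N$, the bracket is positive. On $B_M(q)\cap\{x_N>\tau\}$ it is at least
$$M^{-N-2s}-(M^2+4\tau q_N)^{-\frac{N+2s}2}\ge \frac{c\,q_N}{1+q_N}.$$
In the second case $e_N$ is tangent to $\partial E$ at a point $q$ with $q_N=0$, and
$$2(N+2s)\int_{\{x_N>0\}}\frac{w(x)\,x_N}{|x-q|^{N+2s+2}}\,dx=|\partial_{e_N}H_s(E)(q)|\le\delta(E).$$
Both cases give (2.5). ∎

Part (b) of the next lemma and its proof by the maximal function are due to [KT]. We include the argument in the case we need.

**Lemma 2.4.** *There are $R_0\ge1$ and $\mu>0$, depending on $N,s$, such that every bounded smooth open set with $\frac12\le H_s(E)\le1$ has these properties:*

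(a) *$E$ contains no ball of radius $R_0$;*

(b) *$|E\cap B_1(p)|\ge\mu$ for $p\in\overline E$, and $|B_1(p)\setminus E|\ge\mu$ for $p\notin E$.*

*Proof.* (a) Slide such a ball until it touches $\partial E$. At the contact point $H_s(E)\le\kappa R_0^{-2s}$, which is less than $\frac12$ for large $R_0$.

(b) We use only $H_s(E)\le1$, so the argument also applies to the complement. Let $p=0\in\overline E$ and suppose $|E\cap B_1|<\mu$. By the maximal inequality there is $z\in B_{1/4}$ with $|E\cap B_1\cap B_t(z)|\le C\mu t^N$ for all $t>0$. For small $\mu$ this forces $z\notin\overline E$.

Let $y\in\partial E\cap B_{1/2}$ be a point nearest to $z$, let $d=|y-z|\le\frac14$, and fix $\sigma\in(0,1)$. Since $B_d(z)$ misses $E$, the contribution of $B_{\sigma d}(y)$ to $H_s(E)(y)$ is at least $-Cd^{-2s}$. For $t\ge\sigma d$ we have $|E\cap B_1\cap B_t(y)|\le C\mu\sigma^{-N}t^N$. Hence
$$H_s(E)(y)\ge-Cd^{-2s}+(c-C\mu\sigma^{-N})(\sigma d)^{-2s}-C.$$
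Choosing first $\sigma$ and then $\mu$ small makes the right-hand side larger than $1$, a contradiction. ∎

## 3. Proof of Theorems 1.1 and 1.2

We first work with bubbles of unit size in an arbitrary bounded open set $G$. Until the end of Lemma 3.4, constants depend only on $N,s,\beta$, and **not on $k$ or $G$**.

Let $L\ge8$. We call $\xi=(\xi_1,\dots,\xi_k)\in G^k$ *$L$-admissible* if $|\xi_i-\xi_j|\ge L$ for $i\ne j$ and $\operatorname{dist}(\xi_i,\partial G)\ge L$. By a packing argument,
$$U_i(\xi):=V_G(\xi_i)+2\omega_N\sum_{j\ne i}K(\xi_i-\xi_j)\le CL^{-2s}.$$

We introduce weights $t\in[0,1]^k$, which will allow us to switch off one bubble. For $E_i=\xi_i+\mathbb B(\varphi_i)$ let
$$\mathcal E_t:=\sum_iP_s(E_i)-\sum_it_i\int_{E_i}V_G-2\sum_{i<j}t_it_j\int_{E_i}\int_{E_j}K(x-y),\qquad u_i:=V_G+2\sum_{j\ne i}t_j\,K*\chi_{E_j}.$$
For $t=\mathbf 1=(1,\dots,1)$ we have $\mathcal E_t=P_s(\bigcup E_i,G)$. We consider the system
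$$\begin{cases}H_s(E_i)-t_iu_i=\kappa+\lambda+a_i\cdot(x-\xi_i)&\text{on }\partial E_i,\\[2pt] \int_{E_i}(x-\xi_i)\,dx=0,\qquad\sum_i|E_i|=k\omega_N,\end{cases}\tag{3.1}$$
in the unknown $Z=((\varphi_i,a_i)_{i},\lambda)$, with norm $\|Z\|:=\max_i(\|\varphi_i\|_{C^{1,\beta}}+|a_i|)+|\lambda|$.

**Proposition 3.1.** *There are $L_0\ge8$ and $\rho_0\in(0,\frac12)$ such that, if $L\ge L_0$ and $\xi$ is $L$-admissible, then (3.1) has exactly one solution with $\|Z\|\le\rho_0$. It satisfies $\|Z\|\le C\max_iU_i(\xi)$, and $\varphi_i(\theta)$ is a smooth function of $(\xi,t,\theta)$. If $k=1$, then $\|\partial_\xi Z\|\le CL^{-1-2s}$.*

*Proof.* Write (3.1) as $\mathcal F(Z)=\mathcal G(Z)$, where
$$\mathcal F(Z)=\Big(\Big(h(\varphi_i)-\kappa-\lambda-(1+\varphi_i)a_i\cdot\theta,\ \int_{\mathbb B(\varphi_i)}x\,dx\Big)_i,\ \frac1k\sum_i|\mathbb B(\varphi_i)|-\omega_N\Big)$$
and $\mathcal G(Z)=\big((t_iu_i(\xi_i+(1+\varphi_i)\theta),0)_i,0\big)$. On the target $(C^{\beta-2s}(S)\times\mathbb R^N)^k\times\mathbb R$ we also use the maximum over $i$.

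We have $\mathcal F(0)=0$, and $\mathcal L:=D\mathcal F(0)$ is inverted by solving
$$2(L_s-\lambda_1)\varphi_i-\lambda-a_i\cdot\theta=f_i,\qquad\int_S\varphi_i\theta=b_i,\qquad\frac1k\sum_i\int_S\varphi_i=b .$$
Decompose in spherical harmonics.

- In degrees at least two, apply Proposition 2.1.
- In degree one, the first equation gives $a_i$ and the second gives the component of $\varphi_i$.
- In degree zero, the mean values satisfy $-2\lambda_1\bar\varphi_i-\lambda=\bar f_i$. Averaging over $i$ and using the third equation gives $\lambda$, and then each $\bar\varphi_i$.

Thus $\|\mathcal L^{-1}\|\le C$. By Proposition 2.1 we also have $\|D\mathcal F(Z)-\mathcal L\|\le C\|Z\|$ for small $\|Z\|$.

Let $x\in B_2(\xi_i)$. Then
$$K(x-y)=(1+O(L^{-1}))\cdot\begin{cases}K(\xi_i-y)&\text{if }y\notin G,\\K(\xi_i-\xi_j)&\text{if }y\in B_2(\xi_j),\ j\ne i,\end{cases}\tag{3.2}$$
and in both cases $|D^nK(x-y)|\le C_nL^{-n}K(x-y)$. The derivative of $K*\chi_{E_j}(x)$ with respect to $\varphi_j$ in the direction $\psi$ is
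$$\int_SK\big(x-\xi_j-(1+\varphi_j)\theta\big)(1+\varphi_j)^{N-1}\psi\,d\theta .$$
Summing over $j$ and using $C^1(S)\subset C^{\beta-2s}(S)$, we obtain, for $\|Z\|\le\frac12$,
$$\|\mathcal G(Z)\|+\|D\mathcal G(Z)\|\le C\max_iU_i(\xi)\le CL^{-2s}.$$

Therefore, for $\rho_0$ small and $L_0$ large, $Z\mapsto Z-\mathcal L^{-1}(\mathcal F(Z)-\mathcal G(Z))$ is a $\frac12$-contraction of $\{\|Z\|\le\rho_0\}$ into its interior. This gives existence, uniqueness and the bound on $Z$. The implicit function theorem gives smooth dependence on $(\xi,t)$. For $k=1$ it also gives $\|\partial_\xi Z\|\le C\|\partial_\xi\mathcal G\|\le CL^{-1-2s}$.

To obtain smoothness in $\theta$, repeat the argument with $E_i=\xi_i+Q\,\mathbb B(\varphi_i)$, where $Q\in O(N)$ is a further parameter and the multiplier is written as $Qa_i$. Only $\mathcal G$ changes. It is smooth in $Q$ and obeys the same bounds. By uniqueness, the new solution is $((\varphi_i\circ Q,Q^{-1}a_i)_i,\lambda)$. Hence $(\xi,t,Q)\mapsto\varphi_i(Qe_1)$ is smooth. ∎

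Let $\Phi(\xi,t)$ be the value of $\mathcal E_t$ at this solution, and let $\Phi(\xi):=\Phi(\xi,\mathbf1)$.

**Proposition 3.2.** *We have*
$$\nabla_{\xi_i}\Phi=|E_i|\,a_i=-t_i\int_{E_i}\nabla u_i,\qquad\partial_{t_i}\Phi=-\int_{E_i}u_i .$$
*In particular, for $t=\mathbf 1$, the set $\bigcup E_i$ is critical in $G$ if and only if $\nabla\Phi(\xi)=0$.*

*Proof.* Vary $(\xi,t)$, and let $v_i$ be the normal velocity of $\partial E_i$. By the first variation formula and (3.1),
$$\dot\Phi=\sum_i\int_{\partial E_i}\big(\kappa+\lambda+a_i\cdot(x-\xi_i)\big)v_i-\sum_i\dot t_i\int_{E_i}u_i .$$
Differentiating the constraints gives $\sum_i\int_{\partial E_i}v_i=0$ and $\int_{\partial E_i}(x-\xi_i)v_i=|E_i|\dot\xi_i$. This yields the two derivatives of $\Phi$. The second expression for $|E_i|a_i$ follows by multiplying the equation by $\nu$, integrating over $\partial E_i$, and using (2.1). ∎

The next lemma compares energies with an error that does not grow with $k$.

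**Lemma 3.3.** *Enlarge $L_0$ if necessary, and let $L\geq L_0$. Let $\xi,\xi'$ be $L$-admissible and differ only in the $i$-th point. If $\Phi(\xi)\ge\Phi(\xi')$, then $U_i(\xi)\le(1+CL^{-2s})U_i(\xi')$.*

*Proof.* Keep $t_j=1$ for $j\ne i$. When $t_i=0$, neither the equation for $Z$ nor the energy involves $\xi_i$. So $\Phi(\xi,t)$ and $\Phi(\xi',t)$ have a common value $\Phi_0$ there. By (3.2) and $\|Z\|\le CL^{-2s}$, we have $\int_{E_i}u_i=\omega_N(1+O(L^{-2s}))U_i(\xi)$ for every $t_i$. Integrating $\partial_{t_i}\Phi$ over $[0,1]$ gives
$$\Phi(\xi)=\Phi_0-\omega_N(1+O(L^{-2s}))U_i(\xi).$$
The same formula holds for $\xi'$, and the lemma follows. ∎

**Lemma 3.4.** *Let $0<|A|<\infty$ and define $d$ by $2k\omega_Nd^N=|A|$. Given at most $k$ points $\xi_j$, there is $z\in A$ with $|z-\xi_j|\ge d$ for all $j$ and $\sum_jK(z-\xi_j)\le Cd^{-N-2s}$.*

*Proof.* The set $A\setminus\bigcup B_d(\xi_j)$ has measure at least $k\omega_Nd^N$, and the integral of the sum over it is at most $Ckd^{-2s}$. ∎

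From now on $m=k\omega_Nr^N$ and $G=\Omega/r$, so that $V_G(x/r)=r^{2s}V_\Omega(x)$. Each critical point of $\Phi$ gives a critical $k$-bubble $r\bigcup E_i$ of volume $m$ in $\Omega$.

*Proof of Theorem 1.2.* Fix $L\ge L_0$ such that the factor in Lemma 3.3 is at most $2$ and $\omega_NL^N\ge4$. Since $\partial\Omega$ is $C^1$, for small $r$ we have $|B_L(y)\setminus G|\ge1$ for all $y\in\partial G$. Hence there is $\sigma=\sigma(N,s)>0$ such that $U_i(\xi)\ge\sigma$ whenever $\operatorname{dist}(\xi_i,\partial G)=L$, or $|\xi_i-\xi_j|=L$ for some $j$.

Choose $M=M(N,s)\ge L$ so that $V_G\le\sigma/8$ on $A:=\{x\in G:\operatorname{dist}(x,\partial G)\ge M\}$. For small $r$ we have $|A|\ge|G|/2$. The number $d$ of Lemma 3.4 then satisfies
$$d^N\ge\frac{|\Omega|}{4m}\ge\frac1{4c}.$$
Take $c=c(N,s)$ so small that $d\ge L$ and that the point $z$ of that lemma satisfies $2\omega_N\sum_jK(z-\xi_j)\le\sigma/8$.

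By inserting points one at a time, we see that the compact set of $L$-admissible configurations is nonempty. Let $\xi$ maximize $\Phi$ on it. For each $i$, move $\xi_i$ to the point $z$ given by Lemma 3.4. The new configuration $\xi'$ is admissible and $U_i(\xi')\le\sigma/4$. By Lemma 3.3, $U_i(\xi)\le\sigma/2$.

Thus no constraint is active at $\xi$, and $\nabla\Phi(\xi)=0$. We only required $r$ to be small in terms of $\Omega$ and $s$, which is the condition $m/k\le\bar m$. ∎

**Remark 3.5.** The same proof applies to Lipschitz domains. There $L$, and hence $c$, must also depend on $\Omega$.

*Proof of Theorem 1.1 (ii).* Shrinking $\rho$, assume $\overline{B_{2\rho}(x_0)}\subset\Omega$ and $v:=\min_{\partial B_\rho(x_0)}V_\Omega>V_\Omega(x_0)$. Choose $\gamma>0$ and $\rho_1<\rho$ with $V_\Omega\le(1-3\gamma)v$ on $B_{\rho_1}(x_0)$. Fix $L$ so that the factor in Lemma 3.3 is at most $1+\gamma$.

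For $A=B_{\rho_1}(x_0)/r$, Lemma 3.4 has $d^N=\omega_N\rho_1^N/(2m)$. Hence
$$d^{-N-2s}=C\,m\,k^{2s/N}r^{2s}\le C\eta\,r^{2s}.$$
If $\eta$ is small, then $r$ is small and $d\ge L$.

Let $\xi$ maximize $\Phi$ among the $L$-admissible configurations with all $r\xi_i\in\overline{B_\rho(x_0)}$. As in the previous proof, this class is nonempty, and for small $\eta$
$$U_i(\xi)\le(1+\gamma)(1-2\gamma)\,v\,r^{2s}<v\,r^{2s}\qquad\text{for every }i.$$
This excludes $r\xi_i\in\partial B_\rho(x_0)$. For small $r$ it also excludes $|\xi_i-\xi_j|=L$, and the constraint involving $\partial G$ is inactive. So $\nabla\Phi(\xi)=0$. The resulting bubble lies in $B_{2\rho}(x_0)$, and $\rho$ was arbitrarily small. ∎

*Proof of Theorem 1.1 (iii).* Apply (2.2) to the $i$-th component $F_i$, multiply by $x_i-x_0$, and sum over $i$. Since $|x_i-x_j|\ge8r$, we get
$$Cm\rho^2\ge\sum_i(x_i-x_0)\cdot\int_{F_i}\nabla V_\Omega=-2\sum_{i<j}(x_i-x_j)\cdot\int_{F_i}\int_{F_j}\nabla K(x-y)\ge c\,r^{2N}\sum_id_i^{-N-2s},$$
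where $d_i=\min_{j\ne i}|x_i-x_j|$. The balls $B_{d_i/2}(x_i)$ are disjoint, so $\sum d_i^N\le(4\rho)^N$. By Jensen's inequality, the right-hand side is at least $c\,m^2k^{2s/N}\rho^{-N-2s}$. ∎

For the rest of this section $k$ is fixed, and constants may depend on it. For $x\in\Omega^k$ put
$$\Psi_r(x):=-\frac{\Phi(x/r)}{\omega_Nr^{2s}},\qquad I(x):=\sum_{i<j}K(x_i-x_j).$$
Suppose that the $x_i$ stay in a compact subset of $\Omega$, and that $|x_i-x_j|\ge c_0r^{N/(N+2s+1)}$ for a fixed $c_0>0$. Then $x/r$ is $L$-admissible with $L\to\infty$ as $r\to0$, and $r^N|\nabla K(x_i-x_j)|$ is bounded. Propositions 3.1 and 3.2 therefore give, uniformly as $r\to0$,
$$\nabla_{x_i}\Psi_r(x)=\nabla V_\Omega(x_i)+2\omega_Nr^N\nabla_{x_i}I(x)+o(1).\tag{3.3}$$

We also have, for $k\ge2$,
$$|\nabla I(x)|\ge c\,\big(\min_{i\ne j}|x_i-x_j|\big)^{-N-2s-1}.\tag{3.4}$$
To see this, take $e_0$ from (2.3) and a hyperplane orthogonal to $e_0$ that separates a closest pair. Sum $\nabla_{x_i}I\cdot e_0$ over the points on one side. The internal terms cancel, and the remaining terms all have the same sign.

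*Proof of Theorem 1.1 (i).* Let $x_0=0$ and $v:=V_\Omega-V_\Omega(0)$. Since $\Delta v>0$, we may rotate coordinates and shrink $\rho$ so that $\partial_{NN}v>0$ on $\overline{B_\rho}\subset\Omega$. We may also assume that $0$ is the only critical point in $\overline{B_\rho}$, and that $\rho$ is as in the definition of essential point. Let $a:=\min\{|\nabla v(x)|:\rho/2\le|x|\le\rho\}$, and choose $\rho'<\rho/2$ with $v<a\rho/32$ on $B_{\rho'}$.

*Step 1: disjoint cycles.* For $x$ near $0$, let $\pi(x)$ be the point near $0$ on the line $x+\mathbb Re_N$ at which $\partial_Nv=0$. By the implicit function theorem, $\pi$ is continuous, $\pi(0)=0$, and $\pi$ takes values in a graph over $\{x_N=0\}$. By convexity, $v$ does not increase along the segment from $x$ to $\pi(x)$.

Take a relative cycle, supported very close to $0$, whose class in $\mathsf H_n(B_\rho,B_\rho^-)$ is nonzero. Its image under $\pi$ represents the same class, and so do small vertical translates of that image. We thus obtain cycles $z_1,\dots,z_k$ in this class with pairwise disjoint supports in $B_{\rho'}$. Fix $\tau\in(0,a\rho/32)$ such that $v\le-\tau$ on the supports of all the $\partial z_i$.

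By the Künneth formula, $z:=z_1\times\dots\times z_k$ is nonzero in $\mathsf H_{kn}(B_\rho^k,W)$, where
$$W:=\{x\in B_\rho^k:v(x_i)<0\text{ for some }i\}.$$

*Step 2: an invariant region.* For $\sigma>0$ let $d_r:=(r^N/\sigma)^{1/(N+2s+1)}$ and
$$\mathcal D:=\{x\in\overline{B_\rho}^{\,k}:I(x)\le d_r^{-N-2s}\}.$$
On $\mathcal D$ we have $|x_i-x_j|\ge d_r$, hence $r^N|\nabla I|\le C\sigma$. By (3.3) we can fix $\sigma$ so that, for small $r$ and $x\in\mathcal D$,
$$|\nabla_{x_i}\Psi_r-\nabla v(x_i)|\le\tfrac12|\nabla v(x_i)|\qquad\text{if }|v(x_i)|\ge\tau\text{ or }|x_i|\ge\rho/2.\tag{3.5}$$
For small $r$, the support of $z$ lies in $\mathcal D$.

Where $I=d_r^{-N-2s}$, estimate (3.4) gives $|\nabla I|\ge c\,d_r^{-N-2s-1}=c\sigma r^{-N}$. Moreover,
$$\Big|\sum_i\nabla_{x_i}I\cdot\nabla v(x_i)\Big|=\Big|\sum_{i<j}\nabla K(x_i-x_j)\cdot\big(\nabla v(x_i)-\nabla v(x_j)\big)\Big|\le CI\le Cd_r|\nabla I| .$$
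Thus $\nabla I\cdot\nabla\Psi_r\ge(c\sigma-o(1))|\nabla I|>0$ on that level set.

Let $\zeta\in C_c^\infty(B_\rho^k)$ be nonnegative and equal to $1$ on $B_{3\rho/4}^k$. The flow of $-\zeta\nabla\Psi_r$ then preserves $\mathcal D$ in forward time.

*Step 3: conclusion.* In the situations listed in (3.5), the flow satisfies $\frac d{dt}v(x_i)\le-\frac13|\nabla v(x_i)||\dot x_i|$. So each of the conditions $v(x_i)\le a\rho/32$ and $v(x_i)\le-\tau$ is preserved. In particular, $\partial z$ remains in $W$.

If a point $x_i$ travels from $B_{\rho'}$ to $\partial B_{3\rho/4}$, then $v(x_i)$ drops by at least $a\rho/12$ during the last crossing of the annulus $\{\rho/2\le|x|\le3\rho/4\}$. From then on $v(x_i)\le-\tau$.

Suppose that $\Psi_r$ has no critical point in the compact set $\mathcal D$. Then every trajectory starting on $z$ leaves $B_{3\rho/4}^k$ before a fixed time. So the flow deforms $z$ into $W$ while keeping $\partial z$ in $W$, contradicting Step 1. Hence $\Psi_r$ has a critical point in $\mathcal D$. It gives a critical $k$-bubble in $B_{\rho+2r}$, and $\rho$ was arbitrarily small. ∎

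## 4. Proof of Theorems 1.3 and 1.4

The main step is to isolate a piece of $E$ of bounded size. The constants $R_0$ and $\mu$ are those of Lemma 2.4. We set $R:=R_0+1$ and $R_1:=100R$, and we write $\delta=\delta(E)$.

**Lemma 4.1.** *For every $M>R_1$ there is $\varepsilon=\varepsilon(N,s,M)>0$ with the following property. Let $E\subset B_D(z)$ be a nonempty smooth open set, with $D\ge1$, $\frac12\le H_s(E)\le1$ and $\delta D\le\varepsilon$. Then there is a point $o$ such that*
$$\sup_{e\in S}\big(\ell(e)-z\cdot e\big)\le|o-z|,\qquad E\cap B_{R_1}(o)\ne\varnothing,\qquad\overline E\cap\big(B_M(o)\setminus B_{R_1}(o)\big)=\varnothing .$$

*Proof.* *Step 1: the extremal hyperplane.* Let $\Lambda\le D$ be the supremum in the statement. Take a maximizing sequence $e_n\to e$, and assume that the corresponding points $q_n$ of Lemma 2.3 converge to a point $q$. Put $o:=z+\Lambda e$, and choose coordinates with $o=0$ and $e=e_N$.

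Reflections act continuously on $L^1$. Hence, for the hyperplane $\{x_N=0\}$, we still have $w\ge0$ a.e. in $\{x_N>0\}$, and (2.5) holds. Also $q,q^*\in\partial E$, so $0\le q_N\le D$. By the definition of $\Lambda$,
$$\ell(\nu)\le\Lambda(1-\nu_N)\le D(1-\nu_N)\qquad\text{for all }\nu\in S.\tag{4.1}$$

*Step 2: almost radial monotonicity.* We claim that, for $x_N,y_N>0$,
$$(|x|^2-|y|^2)(x_N+y_N)>2D|x-y|^2\quad\Longrightarrow\quad\chi_E(x)\le\chi_E(y)+w(y).\tag{4.2}$$
Let $l=|x-y^*|\ge x_N+y_N$. The reflection that sends $x$ to $y^*$ is in the hyperplane $\{p:p\cdot\nu=t\}$, where $\nu=(x-y^*)/l$ and $t=(|x|^2-|y|^2)/(2l)$. Since $\nu_N>0$,
$$D(1-\nu_N)\le D(1-\nu_N^2)=\frac{D|x'-y'|^2}{l^2}<t<x\cdot\nu .$$
By (4.1), $x\in E$ implies $y^*\in E$. This is (4.2).

*Step 3.* We claim that, for small $\varepsilon$, no point $p\in\overline E$ satisfies both $|p|\ge R_1$ and $|p-q|\le2M$. This proves the lemma. Indeed, the choice $p=q$ gives $|q|<R_1$, and then every $p\in\overline E\cap B_M$ lies in $B_{R_1}$.

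Suppose that such a $p$ exists. Let $p^+=(p',|p_N|)$, so that $|p^+-q|\le2M$. Set $\tau:=\min\{1,\mu/(8\omega_{N-1})\}$ and
$$Q:=B_{2M+13R}(q)\cap\{x_N>\tau\}.$$
Below, constants may depend on $M$. On the convex set $Q$ we have $x_N\ge c_1(1+q_N)$ for some $c_1>0$. By (2.5),
$$\int_Qw\le C\delta(1+q_N)\le C\varepsilon.\tag{4.3}$$

Let $A:=E\cap B_1(p^+)\cap\{x_N>\tau\}$. Split $E\cap B_1(p)$ into the parts where $|x_N|\le\tau$, $x_N>\tau$ and $x_N<-\tau$, and reflect the last part. By Lemma 2.4(b),
$$\mu\le2\omega_{N-1}\tau+2|A|+\int_Qw .$$
Hence $|A|\ge\mu/4$ for small $\varepsilon$.

Let $n:=p^+/|p|$ and $b:=p^+-8Rn+4Re_N$, so that $b_N\ge4R$. By Lemma 2.4(a), some point of $B_{R_0}(b)$ is not in $E$. So $A':=B_R(b)\setminus E$ has measure at least $\mu$. Both $A$ and $A'$ lie in $Q\cap B_{13R}(p^+)$.

For $a\in A$ and $a'\in A'$, the vector $g=a'-a$ satisfies $|g|\le14R$ and $g\cdot n\le-2R$. Therefore, for $x$ on the segment $[a,a']$,
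$$x\cdot g\le-2R|p|+182R^2\le-R^2 .$$
Subdivide the segment by the points $y_j=a+jg/J$, $0\le j\le J$. Then
$$|y_{j-1}|^2-|y_j|^2\ge\frac{2R^2}J,\qquad|y_{j-1}-y_j|^2\le\frac{196R^2}{J^2}.$$
Let $J$ be the least integer greater than $98D/(c_1(1+q_N))$. Since $1+q_N\le2D$, we have $J\le CD/(1+q_N)$. With this choice, (4.2) applies to every pair $(y_{j-1},y_j)$. Because $a\in E$ and $a'\notin E$, it follows that
$$1\le\sum_{j=1}^Jw(y_j).$$

Integrate over $(a,a')\in A\times A'$. In $y_j=(1-j/J)a+(j/J)a'$, one of the two coefficients is at least $\frac12$. Integrating first in the corresponding variable and using (4.3), we obtain
$$\frac{\mu^2}4\le CJ\int_Qw\le C\delta D\le C\varepsilon .$$
This is false for small $\varepsilon$. ∎

*Proof of Theorem 1.4.* We use induction on $k$, the case of the empty set being trivial. Constants may now depend on $k$. Let $D=\operatorname{diam}E$ and $\gamma=\gamma_k$.

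If $\varepsilon_k\le\frac12$, then $\frac12\le H_s(E)\le1$. So $|E|\ge\mu$, $D\ge c$ and $\delta\le C\varepsilon_k$. We fix below a large $M=M(N,s,k)$. For small $\varepsilon_k$, Lemma 4.1 applies with this $M$ to every center $z$ within distance $D/\gamma$ of $E$, with radius $1+D+D/\gamma$.

*Step 1: a vertex.* Call a component *small* if its diameter is at most $2R_1$. By Lemma 4.1, small components exist. Choose one point $p_l$ in each, and take $e_0$ as in (2.3). Translate so that the point maximizing $p_l\cdot e_0$ is the origin. Then
$$p_l\cdot e\le-\gamma|p_l|\qquad\text{for all }l\text{ and all }e\in S\text{ with }|e-e_0|\le3\gamma .$$
For such an $e$, let $z=-(D/\gamma)e$. Since $|p_l|\le D$, we have $|p_l-z|^2\le(D/\gamma)^2-D|p_l|$. Thus $|p_l-z|\le D/\gamma-\gamma|p_l|/2$.

Let $o$ be given by Lemma 4.1. The ball $B_{R_1}(o)$ contains a whole component, hence some $p_l$. Moreover $\ell(e)\ge-R_1$ by (2.4), since the component of the origin is small. Consequently
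$$\frac D\gamma-R_1\le\ell(e)+\frac D\gamma\le|o-z|\le\frac D\gamma-\frac\gamma2|p_l|+R_1 .$$
This gives
$$\ell(e)\le R_1\qquad\text{whenever }|e-e_0|\le3\gamma,\tag{4.4}$$
and also $|o|<R_1+4R_1/\gamma$. If $M$ exceeds the last number, then $0\in B_{R_1}(o)$.

Fix the point $o$ obtained for $e=e_0$, and let $F:=E\cap B_{R_1}(o)$ and $F':=E\setminus F$. Both are unions of components. We have $0\in F\subset B_{2R_1}$ and $F'\cap B_{M-R_1}=\varnothing$.

*Step 2: $E$ lies in a cone.* Let $T:=4R_1+16R_0/\gamma$. We claim that
$$x\cdot e_0\le T-\gamma|x|\qquad\text{for all }x\in E.\tag{4.5}$$
Suppose this fails at some $x\in E$, and let $v\in B_{\gamma/4}\big(e_0+\frac54\gamma\,x/|x|\big)$. Then $x\cdot v>T$ and $|v|<2$. The unit vector $e=v/|v|$ satisfies $|e-e_0|\le3\gamma$ and $x\cdot e>T/2$. By (4.4) and (2.4), $x-Tv/4\in E$. As $v$ varies, these points fill a ball of radius $T\gamma/16\ge R_0$. This contradicts Lemma 2.4(a).

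*Step 3: balance of forces.* Suppose $F'\ne\varnothing$. Fix $M$ so large that (4.5) gives $(x-y)\cdot e_0\ge\gamma|y|/2$ and $|x-y|\le2|y|$ for all $x\in F$, $y\in F'$. For these points,
$$-\nabla K(x-y)\cdot e_0\ge c|y|^{-N-2s-1}.$$
Extend $H_s(E)$ to a $\delta$-Lipschitz function on $\mathbb R^N$. By (2.1) with $\Omega=\mathbb R^N$ and the divergence theorem,
$$-2\int_F\int_{F'}\nabla K(x-y)\cdot e_0=\int_{\partial F}H_s(E)\,\nu\cdot e_0\le\delta|F| .$$
Together with Lemma 2.4(b), this yields, for $d:=\operatorname{dist}(0,F')$,
$$c\,d^{-N-2s-1}\le\int_{F'}|y|^{-N-2s-1}dy\le C\delta.\tag{4.6}$$

It follows that $K*\chi_{F'}$ is $C\delta$-Lipschitz on $B_{2R_1}$. Likewise, $K*\chi_F$ is $C\delta$-Lipschitz outside $B_d$, and it is at most $Cd^{-N-2s}$ there. By (2.1), for small $\varepsilon_k$,
$$\delta(F)+\delta(F')\le C\delta,\qquad\tfrac12\le H_s(F')\le2 .$$

Whether or not $F'$ is empty, we have $|F|\ge\mu$, $\operatorname{diam}F\le2R_1$ and $\delta(F)\le C\delta$. So Proposition 2.2 shows that $F$ is a single perturbed ball with the required bounds. By (4.6), it has the required distance from $F'$. Finally, $F'$ has at most $k-1$ components. After a dilation by a factor comparable to $1$, the inductive hypothesis applies to it, provided $\varepsilon_k$ is small enough. ∎

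*Proof of Theorem 1.3.* By (2.1), $H_s(E)-V_\Omega$ is constant on $\partial E$. Hence $\delta(E)$ is at most the Lipschitz constant of $V_\Omega$ on $\Theta$.

At a point $p\in\partial E$ with a supporting half-space $\Pi\supset E$ we have
$$H_s(E)(p)=2\int_{\Pi\setminus E}K(p-y)\,dy\ge c\,m^{-2s/N}.$$
So $\varrho:=(\max H_s(E))^{-1/(2s)}$ satisfies $\varrho\le Cm^{1/N}$. The set $E/\varrho$ has maximal curvature $1$, and
$$\delta(E/\varrho)\le C\varrho^{1+2s},\qquad\operatorname{diam}(E/\varrho)\le C/\varrho .$$
Therefore Theorem 1.4 applies for small $m$. The components of $E$ are of the form $x_i+r_i\mathbb B(\psi_i)$, with $r_i$, $\varrho$ and $r$ all comparable, and
$$\|\psi_i\|_{C^2}\le Cr^{1+2s},\qquad|x_i-x_j|\ge c\,r^{\frac N{N+2s+1}} .$$

Let $G=\Omega/r$ and $\xi_i=x_i/r$. The separation estimate gives
$$U_i(\xi)\le Cr^{2s}+Cr^{\frac{(1+2s)(N+2s)}{N+2s+1}}\le Cr^{2s}.$$
By (2.1) and Proposition 2.1, the constant $H_s^G(E/r)$ equals $\kappa(r_i/r)^{-2s}+o(1)$ for every $i$. Since $\sum_i(r_i/r)^N=k$, it follows that $r_i/r\to1$ and that this constant tends to $\kappa$.

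Hence, for small $m$, the set $E/r$ solves (3.1) with $t=\mathbf1$, $a_i=0$ and $\|Z\|\le\rho_0$. By Proposition 3.1, it is determined by $r$ and the $x_i$, and $\|\varphi_i\|_{C^{1,\beta}}\le Cr^{2s}$. By Proposition 3.2, $\nabla\Psi_r(x)=0$.

Suppose that, along a sequence $m\to0$, all the barycenters converge, and let $\bar x$ be one of the limits. Sum (3.3) over the indices $i$ with $x_i\to\bar x$. The interactions among these indices cancel, and the other interactions tend to zero. Thus $\nabla V_\Omega(\bar x)=0$.

Finally, let $k=1$. Proposition 3.2 gives
$$\nabla\Psi_r(x)=\frac1{\omega_N}\int_{\mathbb B(\varphi)}\nabla V_\Omega(x+ry)\,dy,\qquad|\mathbb B(\varphi)|=\omega_N .$$
On compact subsets of $\Omega$ we may take $L$ of order $1/r$ in Proposition 3.1, so $\|\partial_x\varphi\|_\infty\le Cr^{2s}$. Therefore $\nabla\Psi_r\to\nabla V_\Omega$ in $C^1_{\rm loc}(\Omega)$. Under the last hypothesis of the theorem, $\Psi_r$ then has exactly one critical point near each critical point of $V_\Omega$ in $\Theta$, and no others in $\Theta$. Each of these gives a connected critical set in $\Theta$. By the first part of the proof, every connected critical set in $\Theta$ arises in this way. ∎

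## 5. Appendix

We prove the two examples announced in the Introduction. Radial configurations with many interfaces have been used for related equations in [GNT, JP].

**Proposition 5.1.** *If $\Omega=B_1$, then for all $m\in(0,|B_1|)$ and $k\ge1$ there is a critical set of volume $m$ consisting of $k$ concentric spherical shells.*

*Proof.* Maximize $P_s(E,B_1)$ over the compact family
$$E=\bigcup_{i=1}^k\{a_{2i-1}<|x|<a_{2i}\},\qquad0\le a_1\le\dots\le a_{2k}\le1,\qquad|E|=m .$$
Suppose that one of the inequalities is an equality at a maximizer. Then, keeping $E$ of the above form, we can change the phase on an arbitrarily thin radial set $T$ lying at a fixed distance from the interfaces in $B_1$. We take for $T$:

- an interior shell, if two of the $a_j$ coincide;
- otherwise a small central ball, if $a_1=0$;
- otherwise a boundary layer, if $a_{2k}=1$.

This changes the perimeter by $P_s(T,B_1)+O(|T|)$. Moving one of the original interfaces restores the volume at a cost $O(|T|)$. Since $P_s(T,B_1)/|T|\to\infty$ as $T$ becomes thin, we contradict maximality.

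Hence all the inequalities are strict. The Lagrange multiplier rule then says that $H_s^{B_1}(E)$ has the same value on all $2k$ spheres. ∎

**Proposition 5.2.** *There is a bounded smooth domain $\Omega$ such that $0$ is an isolated critical point of $V_\Omega$, and some neighborhood of $0$ contains no critical set.*

*Proof.* Write $y=(y_1,y')$. For $\psi_1,\dots,\psi_4\in C_c^\infty(\mathbb R)$ and small $t\in\mathbb R^4$, let
$$\Omega_t:=\Big\{|y'|<1+\sum_jt_j\psi_j(y_1)\Big\},\qquad J(t):=\big(\partial_1V_{\Omega_t},\,\partial_1^2V_{\Omega_t},\,\partial_1^3V_{\Omega_t},\,\partial_1\Delta V_{\Omega_t}\big)(0).$$
Since $\Omega_0$ is a cylinder, $J(0)=0$.

Let $f(y_1)=(1+y_1^2)^{-(N+2s)/2}$ and $g=f/(1+y_1^2)$. Up to nonzero constants, the four components of $\partial_{t_j}J(0)$ are the integrals of $\psi_j$ against $f',f'',f''',g'$.

These four functions are linearly independent. Indeed, integrating a linear relation and dividing by $f$ gives a relation among
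$$1,\qquad\frac{y_1}{1+y_1^2},\qquad\frac{(N+2s+1)y_1^2-1}{(1+y_1^2)^2},\qquad\frac1{1+y_1^2}.$$
Only the third has a double pole at $y_1=i$, and the other three are independent. So we can choose the $\psi_j$ to make $DJ(0)$ invertible. The image of $J$ then contains a neighborhood of $0$.

Cap off the two ends of $\Omega_t$ far away, smoothly and preserving the axial symmetry. This adds to $J$ an arbitrarily small vector that does not depend on $t$. We thus obtain a bounded smooth domain $\Omega$ for which $J=(0,0,\tau,N\tau)$, with some $\tau>0$. By axial symmetry,
$$\nabla V_\Omega(0)=0,\qquad\partial_1V_\Omega(x)=\frac\tau2|x|^2+O(|x|^3).$$
So $\partial_1V_\Omega>0$ in a punctured neighborhood of $0$. On the other hand, (2.2) with $F=E$ gives $\int_E\partial_1V_\Omega=0$ for every critical set $E$. ∎
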